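# The order of vanishing of $v$-adic $L$-series of $t$-modules and $t$-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caruso and Gazda conjectured that the normalized $v$-adic $L$-series of a $t$-motive has the same order at $T=1$ for all finite places $v$. Lucas made the corresponding conjecture for Anderson $t$-modules. We prove Lucas's conjecture and compute the order exactly. We prove the Caruso–Gazda conjecture for all $t$-motives of negative weights. For arbitrary $t$-motives we prove it at the good places where no Frobenius eigenvalue is a root of unity. A counterexample of rank two shows that the unrestricted statement is false.

## 1. Introduction

### The problem and previous results

Let $M$ be a $t$-motive over $\mathbb F_q(\theta)$, with Euler polynomials $P_v(T)$. For each finite place $v$, the series $L_v(T)=\prod_{u\ne v,\infty}P_u(T)^{-1}$ is $v$-adically entire [CG]. Caruso and Gazda [CG] conjectured that $\operatorname{ord}_{T=1}L_v/P_v$ is independent of $v$. Lucas [Lu, Conjecture B] conjectured that $\operatorname{ord}_{T=1}L_v$ is independent of $v$ for every Anderson $t$-module over the ring of integers of a finite extension of $\mathbb F_q(\theta)$.

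The best previous results known to me are the following.

* Caruso, Gazda and Lucas proved the independence for Drinfeld modules over $\mathbb F_q[\theta]$ [CGL1, Theorem 2.17]. In that case the regulator is a single logarithm.
* In [CGL2] they bound the order from below in terms of periods. They point out that the bound is not always attained, and record the conjecture as open.
* Non-vanishing criteria at $T=1$ are known for Carlitz zeta values [Yu], for Dirichlet characters at $s=1$, and for Drinfeld modules over $\mathbb F_q[\theta]$ [AT, ATR].

### Setting

Let $p$ be the characteristic and let $k$ be an algebraic closure of $K=\mathbb F_q(t)$. Fix an embedding $k\subset\mathbb C_v$ for every place $v$ of $K$. Put $F=k(\theta)$ and $y^\sigma(\theta)=y(\theta^q)$, so that $\sigma$ is $k$-linear.

For finite $v$, let $p_v$ be the corresponding monic prime and $Z_v\subset\overline{\mathbb F}_q$ its set of roots. Put $Z_\infty=\{\infty\}$, $z_\zeta=\theta-\zeta$ and $z_\infty=1/\theta$. Then $\sigma$ acts on
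$$F_v=\prod_{\zeta\in Z_v}k((z_\zeta))\qquad\text{by}\qquad (y^\sigma)_\zeta(z)=y_{\zeta^q}(z^q).$$

A **system** is a matrix $\Phi\in(t-\theta)^{-h}M_r(k[\theta])$, where $h\geq1$. Put $\tau y=\Phi y^\sigma$ and $\Phi_j=\Phi\Phi^\sigma\cdots\Phi^{\sigma^{j-1}}$. For finite $v$ of degree $d$ and $\zeta\in Z_v$, set
$$P_v(T)=\det{}_k\big(1-T\tau\mid (k[\theta]/p_v)^r\big)=\det\big(1-T^d\Phi_d(\zeta)\big).$$
Let $L=\prod_{v\neq\infty} P_v^{-1}\in k[[T]]$ and $L_v=P_vL$. We shall see that $L$ continues meromorphically to every $\mathbb C_v$. Let $o_v(\Phi)$ be the order of this continuation at $T=1$.

The maximal model of a $t$-motive is a system with the same Euler factors [CG, §1.2]. The Caruso–Gazda conjecture therefore says that $o_v$ is the same for all finite $v$.

Take a maximal chain of $\tau$-stable $F$-subspaces of $F^r$. In an adapted basis of $k[\theta]^r$, the matrix $\Phi$ is block triangular. Its diagonal blocks are *simple* systems, called the **constituents** of $\Phi$, and $L$ is the product of their $L$-series. Define
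$$w_v(\Phi)=\dim_k\bigcup_{n\ge1}\ker\big((1-\tau)^n\mid F_v^r\big).$$
For each constituent this number is computed by finite linear algebra (§3).

Let $\|\cdot\|$ be the Gauss norm on $F$ attached to $|\cdot|_\infty$, with $\|\theta\|=1$. It is preserved by $\sigma$. Call $\Phi$ **contracting** if $\|\Phi_j\|\to0$. For a $t$-motive this means that all its weights are negative, the Carlitz motive having weight $1$.

### Results

**Theorem A.** *Let $\Phi$ be contracting. For every finite place $v$,*
$$\operatorname{ord}_{T=1}L_v=o_v(\Phi)=\sum_{\Phi'}w_\infty(\Phi'),$$
*where $\Phi'$ runs over the constituents of $\Phi$, with multiplicity. In particular, Lucas's Conjecture B holds for all Anderson $t$-modules, and the Caruso–Gazda conjecture holds for all $t$-motives of negative weights.*

No good reduction, purity or uniformizability is assumed, and the $t$-modules need not be abelian.

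Call a finite place $v$ **general** if $\det\Phi$ has no zero on $Z_v$ and no zero of $P_v$ is a root of unity.

**Theorem B.** *Let $\Phi$ be any system, and let $v,v'$ be general places. The Laurent coefficients of $L$ at $T=1$ satisfy the same polynomial relations over $k$ in $\mathbb C_v$ as in $\mathbb C_{v'}$. In particular $o_v=o_{v'}$.*

**Theorem C.** *For every $q$, the $t$-motive with matrix*
$$\Phi=\begin{pmatrix}\theta/(t-\theta)&1\\1&0\end{pmatrix}$$
*has good reduction everywhere and satisfies $o_t<0\le o_{t-1}$.*

For Artin twists, Theorem A becomes explicit. Let $\rho$ be an Artin representation of $\mathbb F_q(\theta)$ on an $\overline{\mathbb F}_q$-vector space $V$. For $n\ge1$ put
$$L_v(\rho,n,T)=\prod_{u\ne v,\infty}\det\big(1-T^{\deg u}p_u(t)^{-n}\rho(\mathrm{Frob}_u^{-1})\mid V^{I_u}\big)^{-1}.$$
Let $\kappa$ be the character $g\mapsto g\lambda/\lambda$, where $\lambda^{q-1}=-\theta$.

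**Corollary D.** *If $\rho$ is irreducible, then for every finite $v$ the order of $L_v(\rho,n,T)$ at $T=1$ is the algebraic multiplicity of the eigenvalue $1$ of Frobenius on $(V\otimes\kappa^n)^{I_\infty}$.*

### Method

Ye [Ye] proves the transcendence of Artin-twisted $L$-values by using a class formula to write their norms as polynomials in algebraically independent logarithms. We apply this idea with the variable $T$ retained, and use one polynomial at two different places. For a simple contracting system, algebraic independence shows that the order of vanishing can be read off from the coefficients of that polynomial.

The class formula of §4 is in the spirit of [La, Ta, ATR]. Treating logarithms as values of Mahler functions is due to Denis [De]. Proposition 8 follows the usual pattern of Kummer theory, as in [CP], and §7 uses Serre's idea of Frobenius tori. For other results on $v$-adic algebraic independence, see [CWY, Ma].

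We use nonarchimedean Fredholm theory [Se], Tannakian duality [DM], standard facts on algebraic groups [Hu], and the following two theorems.

**Trace formula** ([An], [BP, §8.3], stated in its residue-dual form). *If $\Phi\in M_r(k[\theta])$, then $L$ is the determinant of $1-T\tau$ on $F_\infty^r/(k[\theta]^r+\theta^{-n}k[[1/\theta]]^r)$, for $n$ large.*

**Fernandes's theorem** [Fe, Théorème 1.1]. *Let $k_0/K$ be finite and $Q\ge2$. Let $f\in k_0[[z]]^n$ converge near $0$ in $\mathbb C_v$ and satisfy $f(z^Q)=A(z)f(z)$, with $A\in GL_n(k_0(z))$. Let $\beta\in k$ with $0<|\beta|_v<1$, and suppose that no $\beta^{Q^i}$, $i\geq0$, is a pole of $A$ or $A^{-1}$. Then*
$$\operatorname{trdeg}_kk(f(\beta))=\operatorname{trdeg}_{k(z)}k(z,f).$$

This is stated in [Fe] at the infinite place. For finite $v$, regard $K$ as a finite extension of $\mathbb F_q(1/p_v(t))$. Multiplication by a power of $z$ extends the theorem to Laurent series.

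## 2. Contracting systems and the counterexample

### Anderson modules give contracting systems

Let $\mathcal O$ be the integral closure of $\mathbb F_q[\theta]$ in a finite extension, and let $\phi$ be its $q$-th power map, extended $k$-linearly. An Anderson module of dimension $n$ is given by $\sum_{i=0}^sA_i\phi^i$, where $A_i\in M_n(\mathcal O)$ and $A_0-\theta$ is nilpotent. Its inverse Euler factor at $v$, as defined in [Lu], is
$$\frac{\det(t-\sum_{i\ge0} T^iA_i\phi^i)}{\det(t-A_0)}=\det\Big(1-\sum_{i\ge1}T^iC_i\phi^i\Big),\qquad C_i=(t-A_0)^{-1}A_i.$$
The determinants are taken on $k\otimes_{\mathbb F_q}(\mathcal O/p_v)^n$. This factor equals $\det(1-T\tau)$ for
$$\tau(x_1,\dots,x_s)=\Big(\sum_i C_i\phi x_i,\ \phi x_1,\dots,\phi x_{s-1}\Big).$$
An $\mathbb F_q[\theta]$-basis of $\mathcal O$ turns $\tau$ into a system $\Phi$. We have $\|\Phi\|\le1$ and $\|C_i\|<1$. Thus $\Phi$ is strictly block triangular modulo entries of norm less than $1$. Hence $\|\Phi_s\|<1$, and $\Phi$ is contracting.

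**Lemma 1.** *Let $\Phi$ be contracting. Then its constituents are contracting, $o_\infty=0$, and for every finite $v$ we have $P_v(1)\ne0$ and $w_v=0$.*

*Proof.* A change of basis replaces $\Phi_j$ by $U^{-1}\Phi_jU^{\sigma^j}$. This gives the first claim.

By submultiplicativity, $\|\Phi_j\|\le C\eta^j$ for some $\eta<1$. The matrix $\Phi_j$ has no pole in $|\theta|_\infty\le1$. Its Taylor coefficients at any $\zeta\in\overline{\mathbb F}_q$ are therefore bounded by $\|\Phi_j\|$.

For $\zeta\in Z_v$ we have $\Phi_{di}(\zeta)=\Phi_d(\zeta)^i$, so the eigenvalues of $\Phi_d(\zeta)$ have absolute value at most $\eta^d$. Hence $P_v(1)\neq0$, and the coefficient of $T^i$ in $L$ has absolute value at most $\eta^i$. This gives $o_\infty=0$.

Finally, let $y\in F_v^r$ satisfy $\tau y=y$. For $d\mid j$ we have $y_\zeta(z)=\Phi_j(\zeta+z)\,y_\zeta(z^{q^j})$. The coefficient of $z^n$ on the right involves only the finitely many coefficients of $y_\zeta$ of index at most $|n|$. It therefore tends to $0$ as $j\to\infty$. So $y=0$. ∎

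### Proof of Theorem C

Since $\det\Phi=-1$, the model has discriminant $1$. It is maximal and has good reduction everywhere. We have
$$P_t=1-T^2,\qquad P_{t-1}=1-\frac{T}{t-1}-T^2.$$
Since $L_{t-1}$ is entire and $P_{t-1}(1)\ne0$, we get $o_{t-1}\ge0$.

For $u\neq t$ the polynomial $P_u$ is $t$-integral. Modulo $t$ it becomes $\det(1-(T\Gamma)^{\deg u})$, where $\Gamma=\left(\begin{smallmatrix}-1&1\\1&0\end{smallmatrix}\right)$. The zeta function of $\mathbb G_m$ is $(1-T)/(1-qT)$, which is $1-T$ in characteristic $p$. Applying this to both eigenvalues of $\Gamma$ gives
$$L_t\equiv\det(1-T\Gamma)=1+T-T^2\pmod t.$$
As $L_t$ is entire, $L_t(1)\equiv1 \pmod t$. So $L_t/P_t$ has a pole at $T=1$. ∎

## 3. Local analysis

In §§3–4, $\Phi$ is a system with $\det\Phi\ne0$.

Let $v$ be any place, possibly $\infty$. For $y\in F_v^r$ let $\nu(y)$ be the least order of its entries. If $c\ge0$ bounds the pole orders of $\Phi^{\pm1}$ on $Z_v$, then
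$$|\nu(\tau y)-q\nu(y)|\le c\qquad(y\neq0).$$
Put
$$B_v=\{y:\ \inf_i\nu(\tau^iy)>-\infty\},\qquad B_v^+=\{y:\ \nu(y)>c\}.$$
The map $\tau$ strictly raises $\nu$ when $\nu>c$, and strictly lowers it when $\nu<-c$. So $B_v$ is the largest $\tau$-stable subspace of $\{\nu\ge-c\}$, and it contains $B_v^+$ with finite codimension.

The map $1-\tau$ is bijective on $B_v^+$, and all generalized eigenvectors of $\tau$ lie in $B_v$. Hence
$$w_v=\text{the multiplicity of the eigenvalue $1$ of $\tau$ on }B_v/B_v^+. \tag{1}$$
If $v$ is finite and $\Phi$ is invertible on $Z_v$, we may take $c=0$. In that case $w_v=\operatorname{ord}_{T=1}P_v$.

From now on $\alpha=t^{q^j}$, where $j$ is large in terms of the finitely many places and rational vectors under consideration. For columns $m=(m_1,\dots,m_s)$ in $F^r$, put
$$X_m(T)=\sum_{i\ge0}T^i(\tau^im)(\alpha)\in M_{r\times s}(k[[T]]).$$
Write $\Lambda_n=k[T]/(T-1)^n$.

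**Lemma 2.** *Suppose that the columns of $m$ lie in $B_v$.*

*(a) $X_m$ is meromorphic on $\mathbb C_v$. Each of its minors has a pole of order at most $w_v$ at $T=1$.*

*(b) If $w_v=0$, then $(1-T\tau)f=m$ has a unique solution $f\in B_v^s\otimes\Lambda_n$. It has coefficients in a finite extension of $K$ and converges $v$-adically on punctured discs around $Z_v$. Moreover $X_m(T)\equiv f(\alpha)\pmod{(T-1)^n}$.*

*Proof.* Choose $\delta<1$ in $|\mathbb C_v^\times|$ such that $\Phi$ and $m$ have no poles in the discs $0<|z_\zeta|\le\delta$. Let $E$ be the Banach space of vectors of Laurent series over $\mathbb C_v$ that converge on these discs and whose truncations lie in $(B_v/B_v^+)\otimes\mathbb C_v$.

The operator $\tau$ is compact on $E$, because $\sigma$ sends $z^i$ to $z^{qi}$. For $j$ large, $\alpha$ lies in one of the discs, so evaluation at $\alpha$ is continuous on $E$. The series $X_m$ is the value at $\alpha$ of $(1-T\tau)^{-1}m$, and is therefore meromorphic.

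By Riesz theory, $E=W\oplus E'$, with $1-\tau$ nilpotent on $W$ and invertible on $E'$. The space $W$ injects into $(B_v/B_v^+)\otimes\mathbb C_v$, so $\dim W\le w_v$. Thus
$$X_m(T)=X^0(T)+A\,(1-T\tau|_W)^{-1}A',$$
with $X^0$ holomorphic at $1$ and $A,A'$ constant. Every minor of $(1-T\tau|_W)^{-1}$ is a polynomial divided by $(1-T)^{\dim W}$. Part (a) follows from the Laplace and Cauchy–Binet expansions.

If $w_v=0$, then $1-\tau$ is bijective on $B_v$. It is also injective on formal Laurent vectors over $\mathbb C_v$. So $f$ exists and equals the Taylor expansion of $(1-T\tau)^{-1}m$. Finitely many coefficients of $f$ determine the rest recursively. This proves (b). ∎

## 4. A class formula

Write $\operatorname{pp}(y)$ for the principal part of $y$ at $\theta=t$, and $[y]$ for its polynomial part at $\infty$. Put
$$\mathcal P=\bigoplus_{i=1}^hk^r(\theta-t)^{-i},\qquad \tau'y=\tau y-[\tau y],\qquad Y=\theta^{-1}k[[1/\theta]]^r/B_\infty^+.$$
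On $B_\infty^+$ we have $\tau'=\tau$. So $\tau'$ acts on the finite-dimensional space $Y$, and $y\mapsto[\tau y]$ is well defined on $Y$. Let $D(T)=\det(1-T\tau'\mid Y)$.

For $x\in\mathcal P$, the rational vectors $\tau'^ix$ have poles only at the points $t^{1/q^a}$, $a\ge0$. Their principal parts at $t$ lie in $\mathcal P$.

**Proposition 3.** *In $k[[T]]$ we have*
$$L(T)=D(T)\,\det\big(\operatorname{pp}\circ(1-T\tau')^{-1}\mid\mathcal P\big).$$

*Proof.* Work over $\mathbb C_\infty$, and choose $\varrho\in|\mathbb C_\infty^\times|$ with $|t|^{1/q}<\varrho<|t|$. Let $H$ be the Banach space of vectors analytic on $|\theta|\ge\varrho$ and vanishing at $\infty$. For $y\in H$, let $uy$ be the part with negative exponents of the Laurent expansion of $\Phi y^\sigma$ on $|\theta|=\varrho$. The operator $u$ is compact because $\sigma$ is.

We claim that $L=\det(1-Tu)$. For polynomial $\Phi$ this is the trace formula. Indeed, $u$ has no nonzero eigenvalue on vectors that vanish to high order at $\infty$, so its Fredholm determinant there is $1$. In general, approximate $\Phi$ uniformly on $|\theta|\le\varrho$ by its Taylor polynomials. Each coefficient on either side is continuous under this approximation.

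Let $H^+=H\oplus(\mathcal P\otimes\mathbb C_\infty)$, and let $\pi=\operatorname{pp}$ be the projection onto the second summand. For $y\in H^+$, the vector $y^\sigma$ has no pole in $|\theta|\ge\varrho$. Thus $\tau'$ is a compact operator on $H^+$, and $u=(1-\pi)\tau'|_H$. The same argument on vanishing orders gives $\det(1-T\tau'\mid H^+)=D(T)$. For small $T$,
$$\det(1-Tu)=\det\big(1-T\tau'(1-\pi)\big)=D(T)\det\big(1+T(1-T\tau')^{-1}\tau'\pi\big).$$
The last determinant equals that of $\pi(1-T\tau')^{-1}$ on $\mathcal P$. ∎

Suppose $y\in F^r$ has poles only at $\infty$ and at points $t^{1/q^a}$, $a\geq0$. Since $\theta^{q^j}-\alpha=(\theta-t)^{q^j}$, for $q^j\ge h$ we have
$$\operatorname{pp}(\tau^jy)=J\,y(\alpha),\qquad\text{where } J:k^r\to\mathcal P,\quad Jx=\operatorname{pp}(\Phi_jx).$$
Applying this to each $\tau^iy$ gives
$$\ell(y):=\sum_{i\ge0}T^i\operatorname{pp}(\tau^iy)=\sum_{i<j}T^i\operatorname{pp}(\tau^iy)+T^jJX_y(T). \tag{2}$$

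Below, "minors" includes the empty minor $1$.

**Corollary 4.** *There are columns $m=(m_1,\dots,m_{rh})$ in $F^r$, without poles in $\mathbb P^1(\overline{\mathbb F}_q)$ and lying in every $B_v$, such that for all large $j$ the series $L$ is a $k(T)$-linear combination of the minors of $X_m(T)$.*

*Proof.* Let $\chi$ be the characteristic polynomial of $\tau'$ on $Y$, and let $n=\dim Y$. For a basis $(x_a)$ of $\mathcal P$ put $m_a=\chi(\tau')x_a$. By Cayley–Hamilton, $m_a\in B_\infty^+$. So $\tau'^im_a=\tau^im_a$, and these vectors have no poles in $\mathbb P^1(\overline{\mathbb F}_q)$.

For $i\ge n$, the coefficient of $T^i$ in $D(T)(1-T\tau')^{-1}x_a$ is $\tau^{i-n}m_a$. By Proposition 3 and (2),
$$L=D^{1-rh}\det\big(C(T)+T^{n+j}JX_m(T)\big)$$
for a matrix $C$ over $k[T]$. Now expand the determinant. ∎

A simple system is either zero or invertible over $F$, because the span of the image of $\tau$ is $\tau$-stable. So Corollary 4 and Lemma 2 prove that $L$ is meromorphic for every system.

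**Lemma 5.** *There are columns $e=(e_1,\dots,e_s)$ in $F^r$, lying in every $B_v$ and linearly independent over $k$ modulo $(1-\tau)F^r$, such that for all large $j$ the series $L$ is a $k(T)$-linear combination of the minors of $X_e(T)$.*

*Proof.* Let $\Sigma\subset\mathbb P^1(k)$ be a finite set containing the poles of $\Phi^{\pm1}$ and of $m$, and let $b$ bound their orders. Consider the orbits of the bijection $x\mapsto x^q$. Add to $\Sigma$ the finite orbits that meet it, and fill its gaps in the infinite orbits. Then, for each $x\notin\Sigma$, either the forward or the backward orbit of $x$ misses $\Sigma$.

Let $\mathcal M$ be the finite-dimensional space of rational vectors that lie in every $B_v$ and have poles only in $\Sigma$, of order at most $b$. We claim that
$$\mathcal G:=\{g\in F^r:(1-\tau)g\in\mathcal M\}\subset\mathcal M.$$

Let $(1-\tau)g=y\in\mathcal M$, and let $n(x)\geq0$ be the pole order of $g$ at $x$. For $x\notin\Sigma$ we have $n(x)=q\,n(x^q)$. Iterating along the half-orbit that misses $\Sigma$ gives $n(x)=0$. If $n=\max_x n(x)$, then $g^\sigma=\Phi^{-1}(g-y)$ gives $qn\le b+\max(n,b)$, so $n\le b$. Finally, $\tau^ig=g-\sum_{a<i}\tau^ay$ shows that $g\in B_v$. This proves the claim.

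Let $e$ be a basis of a complement $\mathcal E$ of $(1-\tau)\mathcal G$ in $\mathcal M$. The claim gives $\tau\mathcal G\subset\mathcal M$. So $(g,y)\mapsto(1-T\tau)g+y$ is a polynomial family of maps $\mathcal G\oplus\mathcal E\to\mathcal M$. It is surjective at $T=1$, hence over $k(T)$.

We can therefore write $m=(1-T\tau)g(T)+eA(T)$, with coefficients in $k(T)$. Then $X_m=g(T)(\alpha)+X_eA(T)$. Substitute this into Corollary 4. ∎

## 5. Algebraic relations

### The Galois group

Consider finite-dimensional $F$-spaces with a $\sigma$-semilinear operator whose matrix is invertible. They form a rigid abelian tensor category with $\operatorname{End}(\mathbf 1)=k$. Every stable subspace is a subobject.

Given $\Theta\in GL_n(F)$ and $m\in F^n$, let $\widetilde N$ be the object with matrix
$$\Psi=\begin{pmatrix}\Theta&m\\0&1\end{pmatrix}.$$
Call $x\in k$ *regular* if $\Psi^{\pm1}$ have no pole at any $x^{q^i}$, $i\ge0$. The point $\alpha$ is regular for $j$ large. Let $O_x\subset F$ be the ring of functions regular at all these points. It is a $\sigma$-stable principal ideal domain.

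Every object of the Tannakian subcategory generated by $\widetilde N$ has an $O_x$-lattice on which its matrix is invertible. This property passes to tensor products and duals, and to subquotients by taking saturated sublattices.

Morphisms preserve these lattices. Indeed, the pole orders of a fixed vector satisfy $n(y)=q\,n(y^q)$ along the forward orbit of $x$, and so vanish. Taking the fibre of the lattice at $x$ is therefore a fibre functor $\omega_x$ over $k$.

Its group $G_x$ acts by affine maps on $\mathbb A_x=\{(y,1):y\in k^n\}\subset\omega_x(\widetilde N)$. Since $k$ is algebraically closed, any two fibre functors are isomorphic [DM, Theorem 3.2]. Such an isomorphism identifies the corresponding affine actions.

**Lemma 6.** *The group scheme $G_x$ is reduced.*

*Proof.* For $Q=q^a$ and an object $M$, let $M^{(Q)}\subset\operatorname{Sym}^QM$ be the span of the $Q$-th powers. This construction commutes with $\omega_x$. It is base change along the $Q$-th power map of $F$, which is $\sigma^a$ composed with an automorphism commuting with $\sigma$.

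Base change along $\sigma$ is bijective on subobjects, because $\tau:\sigma^*M\to M$ is a natural isomorphism. Hence every subobject of $M^{(Q)}$ is $W^{(Q)}$ for a subobject $W\subset M$.

Let $V_0\subset\omega_x(M)$ be stable under $(G_x)_{\rm red}$. The matrix coefficients that obstruct its $G_x$-stability are nilpotent. So $V_0^{(Q)}$ is $G_x$-stable for large $Q$. Thus $V_0=\omega_x(W)$ for some $W$, and $V_0$ is $G_x$-stable.

By Chevalley's theorem, $(G_x)_{\rm red}$ is the stabilizer of a subspace in some representation. Hence it equals $G_x$. ∎

### Specialization

Let $v$ be finite. Suppose that $f\in F_v^n$ satisfies $f=\Theta f^\sigma+m$, has coefficients in a finite extension of $K$, and converges on punctured discs around $Z_v$. Let $I\subset F[X_1,\dots,X_n]$ be the ideal of polynomials vanishing at $f$. For regular $x$ put
$$I_x=\{R|_{\theta=x}:R\in I\cap O_x[X]\}\subset k[\mathbb A_x].$$

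**Lemma 7.** *The ideal $I_x$ is $G_x$-stable, and isomorphisms of fibre functors match these ideals. The point $f(\alpha)$ is a zero of $I_\alpha$, and*
$$\operatorname{trdeg}_kk(f(\alpha))=\dim k[X]/I_\alpha.$$

*Proof.* The polynomials of degree at most $b$, with the operator $R\mapsto R^\sigma(\Theta^{-1}(X-m))$, form the object $\operatorname{Sym}^b\widetilde N^\vee$. Evaluation at $f$ intertwines this operator with $\sigma$. So $I$ is a union of subobjects, and $I_x=\omega_x(I)$. This proves the first sentence.

By exactness of $\omega_x$, the rings $F[X]/I$ and $k[X]/I_x$ have the same Hilbert function, hence the same dimension. Evaluating relations at $\alpha$ shows that $f(\alpha)$ is a zero of $I_\alpha$.

The components $f_\zeta$ all have the same transcendence degree over $F$. This follows from $f_\zeta=\Theta (f_{\zeta^q})^\sigma+m$, since $\sigma$ is injective and $F/\sigma F$ is finite. The ideal $I$ is the intersection of their ideals, so this common degree is $\dim F[X]/I$.

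Let $\zeta\in Z_v$ be the point close to $\alpha$. Then $(f_\zeta,1)$ satisfies a Mahler system for $z_\zeta\mapsto z_\zeta^{q^{\deg v}}$. Apply Fernandes's theorem at $\beta=\alpha-\zeta$. ∎

**Proposition 8.** *Let $\Phi\ne0$ be simple and contracting, let $v$ be finite, and let $e$ be as in Lemma 5. The $rs$ entries of the $v$-adic value $X_e(1)$ are algebraically independent over $k$.*

*Proof.* We may assume $s\ge1$. Let $N$ be the object with matrix $\Phi$. Take $\Theta=\Phi^{\oplus s}$ and $m=e$, and write $G=G_\alpha$ and $V=\omega_\alpha(N)$.

It suffices to show that $G$ contains all translations of $\mathbb A_\alpha$. The proper $G$-stable ideal $I_\alpha$ is then zero, and Lemmas 1, 2(b) and 7 give the result.

*Step 1: a central torus.* Let $\overline G$ be the image of $G$ in $GL(V)$. By Lemma 6 and simplicity, $\overline G(k)$ acts irreducibly on $V$. So $\overline G^\circ$ is reductive.

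Contraction gives $\|\det\Phi\|<1$, whereas $\|g/g^\sigma\|=1$ for all $g\in F^\times$. Hence $\det V$ has infinite order. The connected centre $Z$ of $\overline G^\circ$ is therefore a nontrivial torus.

The set $\Xi$ of weights of $Z$ on $V$ is a single orbit of the finite group $\overline G/\overline G^\circ$. All these weights have the same nonzero length in an invariant Euclidean norm. It follows that $V^Z=0$, and that the characters $\chi^{p^i}$, for $\chi\in\Xi$ and $i\ge0$, are pairwise distinct.

*Step 2: the translations form a vector space.* The kernel $U$ of $G(k)\to\overline G(k)$ is a closed $Z$-stable subgroup of the translation group $V^s$. Let $k^\Xi$ act on $V^s$ by scalars on the weight spaces. The elements that map $U$ into itself form a closed additive subgroup of $k^\Xi$ containing $Z$.

If this subgroup were proper, a nonzero additive polynomial $\sum c_{\chi,i}x_\chi^{p^i}$ would vanish on it [Hu, §20]. Restricting to $Z$ would contradict the linear independence of characters. So the subgroup is all of $k^\Xi$, and $U$ is a $k$-subspace.

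*Step 3: a stable affine subspace.* The preimage of $Z$ in $G(k)$ is connected, solvable and normal, with unipotent radical $U$. Let $\widetilde Z$ be a maximal torus in it. It has a fixed point $a\in\mathbb A_\alpha$ by complete reducibility, and this point is unique because $V^Z=0$.

Every $G$-conjugate of $\widetilde Z$ is a $U$-conjugate. Hence $Ga=a+U$. This stable affine subspace corresponds to a subobject of $\widetilde N$ that maps onto $\mathbf 1$. Its kernel $N'\subset N^s$ satisfies $\omega_\alpha(N')=U$.

*Step 4: $U=V^s$.* Suppose not. Since $N$ is simple and $\operatorname{End}(N)=k$, some nonzero $(c_i)\in k^s$ defines a map $N^s\to N$ that kills $N'$. Choose $(g,1)$ in the subobject of Step 3. Then $\tau g+e-g\in N'$, so
$$\sum c_ie_i=(1-\tau)\sum c_ig_i.$$
This contradicts Lemma 5. ∎

## 6. Proof of Theorem A

By §2 it suffices to prove the displayed formula. Lemma 1 gives $\operatorname{ord}_{T=1}L_v=o_v$. Both sides of the remaining equality are additive over constituents, and both vanish for $\Phi=0$. So assume that $\Phi$ is simple and invertible, and put $w=w_\infty(\Phi)$.

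### The upper bound

Choose one $j$ that is large enough for both $v$ and $\infty$. By Lemma 5,
$$L(T)=\sum_\mu c_\mu(T)\,\Delta_\mu(X_e(T)),\qquad c_\mu\in k(T), \tag{3}$$
where the $\Delta_\mu$ are the minors of a generic $r\times s$ matrix. These are linearly independent polynomials. Let $a=\min_\mu\operatorname{ord}_{T=1}c_\mu$.

At $v$, the matrix $X_e$ is holomorphic at $1$. The coefficient of $(T-1)^a$ in (3) is a nonzero polynomial over $k$ evaluated at $X_e(1)$. By Proposition 8 it is nonzero. Hence $o_v=a$.

At $\infty$, Lemma 2(a) and (3) give $o_\infty\ge a-w$. Since $o_\infty=0$, we obtain $o_v\le w$.

### The lower bound

Let $\mathcal R=(t-\theta)^{-h}k[\theta]^r=\mathcal P\oplus k[\theta]^r$. We have $\mathcal R\subset B_v$. By (2) and Lemma 2, $\ell(y)$ is $v$-adically holomorphic at $T=1$ for every $y\in\mathcal R$. Extend $\ell$ linearly in $T$. Telescoping gives
$$\ell\big((1-T\tau)g\big)=\operatorname{pp}(g)=0\qquad(g\in k[\theta]^r). \tag{4}$$

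Define an endomorphism of $Y\oplus\mathcal P$, with entries holomorphic at $T=1$, by
$$\mathbb D(T)(y,x)=\big((1-T\tau')y-x,\ \ \ell(x-T[\tau y])\big).$$
If $f=(1-T\tau')^{-1}x$, then $(1-T\tau)f=x-T[\tau f]$. Hence $\operatorname{pp}(f)=\ell(x-T[\tau f])$. The Schur complement formula and Proposition 3 now give $\det\mathbb D=L$.

Assume $w>0$, and let $W\subset F_\infty^r$ be the generalized $1$-eigenspace of $\tau$. The cokernel of $1-T\tau$ on $W\otimes\Lambda_w$ has dimension $w$. So does its kernel.

Let $y$ lie in this kernel. Put $g=[y]$ and $y_-=y-g$. Then
$$m:=(1-T\tau)y_-=-(1-T\tau)g\in\mathcal R\otimes\Lambda_w.$$
Set $x=\operatorname{pp}(m)=m-[m]$. We have $x=(1-T\tau')y_-$ and $m=x-T[\tau y_-]$. By (4), the class of $(y_-,x)$ is killed by $\mathbb D$ modulo $(T-1)^w$.

The map sending $y$ to this class is injective. If the class vanishes, then $y_-\in B_\infty^+\otimes\Lambda_w$ and $m=0$, so $y_-=0$. Also $(1-T\tau)g=0$, which forces $g=0$ because $w_v=0$.

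Thus $\mathbb D$ modulo $(T-1)^w$ has a kernel of dimension at least $w$ over $\mathbb C_v$. By the theory of elementary divisors, $o_v=\operatorname{ord}_{T=1}\det\mathbb D\ge w$. ∎

## 7. Proof of Theorem B

Since a general place exists, $\det\Phi\ne0$. Take $m$ as in Corollary 4, and take $j$ large for both $v$ and $v'$. We have $w_v=w_{v'}=0$.

Each Laurent coefficient of $L$ is a polynomial over $k$ in the Taylor coefficients of $X_m$, and this polynomial is the same at both places. So it suffices to show, for each $n$, that the ideal of relations of the vector $f(\alpha)$ from Lemma 2(b) is the same for $v$ and $v'$.

Apply §5 with $\Theta$ the matrix of $T\tau$ on $(F^r)^{rh}\otimes\Lambda_n$. The object $\widetilde N$ does not depend on the place. Each $\zeta\in Z_v$ is regular, and $f$ has no pole there.

*The ideal $I_\zeta$ is the ideal of the orbit $G_\zeta f(\zeta)$.* One inclusion holds because $I_\zeta$ is $G_\zeta$-stable and vanishes at $f(\zeta)$.

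Conversely, by Lemma 6 the polynomials of degree at most $b$ that vanish on the orbit form a subrepresentation $\omega_\zeta(W)$. Evaluate a basis of the lattice of $W$ at $f$. This gives a vector $y$ with $y^\sigma=Cy$, where $C$ is invertible over $O_\zeta$, and with $y(\zeta)=0$. If $y_\zeta\neq0$, its order would be positive and equal to $q^d$ times itself, where $d=\deg v$. So $y_\zeta=0$. The equation then gives $y=0$, that is, $W\subset I$.

*The orbit is the set of points fixed by some maximal torus.* The $d$-th iterate of the semilinear operator acts linearly on the fibres at $\zeta$. It defines an element $\varphi\in G_\zeta(k)$ that fixes $f(\zeta)$. The linear part of $\varphi$ has the same eigenvalues as $\Phi_d(\zeta)$, and none of these is a root of unity. Thus $f(\zeta)$ is the only fixed point of any positive power of $\varphi$.

In characteristic $p$, some positive power of $\varphi$ is semisimple and lies in $G_\zeta^\circ$. It therefore lies in a maximal torus. This torus has a fixed point, which must be $f(\zeta)$ and is unique. All maximal tori are conjugate under $G_\zeta^\circ$. This proves the assertion, and also shows that the orbit is irreducible.

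Now transport this description to $\omega_\alpha$. The ideal $I_\alpha$ is the prime ideal of the set of points of $\mathbb A_\alpha$ fixed by some maximal torus of $G_\alpha$. This description does not involve $v$.

By Lemma 7, the ideal of relations of $f(\alpha)$ contains $I_\alpha$ and has the same dimension. The two ideals are therefore equal. ∎

**Remark.** For a pure $t$-motive of nonzero weight, every good place is general. Purity gives $\|\Phi_j\|^{1/j}\to\eta:=\|\det\Phi\|^{1/r}\ne1$. The eigenvalues of $\Phi_d(\zeta)$ have absolute value at most $\eta^d$, and their product has absolute value $\eta^{dr}$. So each has absolute value $\eta^d\neq1$.

## 8. Proof of Corollary D

As in [Ye], attach to $\rho$ the module
$$\mathbf D(V)=\big(\mathbb F_q(\theta)^{\rm sep}\otimes_{\mathbb F_q}V\big)^{\rm Gal},$$
with Frobenius acting on the first factor. Its integral elements form a free $\overline{\mathbb F}_q[\theta]$-module, with matrix $\Phi_\rho$. The system $\Phi=(t-\theta)^{-n}\Phi_\rho$ is contracting.

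At unramified places its Euler factors are those of $L_v(\rho,n,T)$. At the finitely many other places, neither Euler polynomial vanishes at $T=1$. So the two series have the same order there.

The system is simple. To see this, let $K'$ be the splitting field of $\rho$, and let $\mathcal Q$ be the total ring of fractions of $K'\otimes_{\mathbb F_q}k$. It is a product of fields permuted transitively by $\sigma$, with fixed ring $k$. After extension to $\mathcal Q$, the module $\mathbf D(V)$ becomes $\mathcal Q\otimes_kV_k$. A stable subspace is then defined over $k$, because its reduced echelon basis is fixed by $\sigma$. If it comes from $F$, it is also Galois-stable. By irreducibility it is zero or everything.

By Theorem A, it remains to compute $w_\infty(\Phi)$. In $F_\infty$ we have
$$1-t/\theta=g/g^\sigma,\qquad g=\prod_{i\ge0}(1-t/\theta^{q^i}).$$
So $\Phi$ is locally isomorphic to $(-\theta)^{-n}\Phi_\rho$. This is a matrix of $\mathbf D(V')$ for $V'=V\otimes\kappa^n$, since $\mathbf D(\kappa^n)$ is spanned by $\lambda^{-n}\otimes1$.

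By (1), we may compute over a finite field of definition of $V'$. The generalized $1$-eigenspace of Frobenius on $\mathbb F_q((1/\theta))^{\rm sep}$ is $\mathbb E=\bigcup_a\mathbb F_{q^{p^a}}$. Hence
$$w_\infty(\Phi)=\dim\big(\mathbb E\otimes_{\mathbb F_q} V'^{\,I_\infty}\big)^{\rm Frob}.$$
By the normal basis theorem, $\mathbb F_{q^{p^a}}$ is a single unipotent Jordan block of size $p^a$ for Frobenius. So this dimension is the algebraic multiplicity of the eigenvalue $1$ on $V'^{\,I_\infty}$. ∎

**Remark.** Passing to constituents in Theorem A is necessary. Take $n=q-1$, and let $\rho$ be the two-dimensional faithful unipotent representation of a cyclic extension of degree $p$ ramified at $\infty$. The computation above gives $w_\infty(\Phi)=1$. There are two trivial constituents, so the order of vanishing is $2$.

## References

[An] G. W. Anderson, *An elementary approach to $L$-functions mod $p$*, J. Number Theory 80 (2000).

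[AT] B. Anglès, L. Taelman, *Arithmetic of characteristic $p$ special $L$-values*, with an appendix by V. Bosser, Proc. London Math. Soc. 110 (2015).

[ATR] B. Anglès, F. Tavares Ribeiro, *Arithmetic of function field units*, Math. Ann. 367 (2017).

[BP] G. Böckle, R. Pink, *Cohomological Theory of Crystals over Function Fields*, EMS, 2009.

[CG] X. Caruso, Q. Gazda, *Computation of classical and $v$-adic $L$-series of $t$-motives*, Res. Number Theory 11 (2025), article 35.

[CGL1] X. Caruso, Q. Gazda, A. Lucas, *Wieferich primes for Drinfeld modules*, arXiv:2412.11588.

[CGL2] X. Caruso, Q. Gazda, A. Lucas, *Class formulas for effective Anderson motives*, arXiv:2609.17321.

[CP] C.-Y. Chang, M. Papanikolas, *Algebraic independence of periods and logarithms of Drinfeld modules*, J. Amer. Math. Soc. 25 (2012).

[CWY] C.-Y. Chang, F.-T. Wei, J. Yu, *$v$-adic periods of Carlitz motives and Chowla–Selberg formula revisited*, arXiv:2407.15024.

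[De] L. Denis, *Indépendance algébrique de logarithmes en caractéristique $p$*, Bull. Austral. Math. Soc. 74 (2006).

[DM] P. Deligne, J. Milne, *Tannakian categories*, in Lecture Notes in Math. 900, Springer, 1982.

[Fe] G. Fernandes, *Méthode de Mahler en caractéristique non nulle : un analogue du théorème de Ku. Nishioka*, Ann. Inst. Fourier 68 (2018); arXiv:1707.08033.

[Hu] J. Humphreys, *Linear Algebraic Groups*, Springer, 1975.

[La] V. Lafforgue, *Valeurs spéciales des fonctions $L$ en caractéristique $p$*, J. Number Theory 129 (2009).

[Lu] A. Lucas, *A $P$-adic class formula for Anderson $t$-modules*, arXiv:2504.03430.

[Ma] D. Matsuzuki, *Algebraic independence of $v$-adic Carlitz multiple polylogarithms via period interpretations*, arXiv:2611.25267.

[Se] J.-P. Serre, *Endomorphismes complètement continus des espaces de Banach $p$-adiques*, Publ. Math. IHÉS 12 (1962).

[Ta] L. Taelman, *Special $L$-values of Drinfeld modules*, Ann. of Math. 175 (2012).

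[Ye] J. Ye, *Artin twists of Drinfeld modules and Goss $L$-series*, arXiv:2602.04211.

[Yu] J. Yu, *Transcendence and special zeta values in characteristic $p$*, Ann. of Math. 134 (1991).
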